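# A rank-one proof of Tuba's unitarity criterion for $B_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuba characterized the unitarizable irreducible representations of the braid group $B_3$ of dimension at most 5 by explicit inequalities in the eigenvalues of a generator. We give a short proof that uses only elementary linear algebra and also derives the explicit formulas. In these dimensions $\rho(\sigma_1\sigma_2)$ has a spectral projection of rank one. Unitarizability amounts to positivity of the diagonal entries of such a projection, and one determinant computes them.

## 1. The theorem and its history

Let $\rho$ be an irreducible representation of
$$B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$$
on $V=\mathbb C^d$, with $d\le5$. Put $A=\rho(\sigma_1)$ and $B=\rho(\sigma_2)$, and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$. The central element $(\sigma_1\sigma_2)^3$ acts by a scalar $\delta$.

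For $i\ne j$ define $Q_{ij}$ as follows, where $k,l$ denote the remaining indices:

$$
Q_{ij}=\begin{cases}
-\lambda_i^2+\lambda_i\lambda_j-\lambda_j^2, & d=2,\\[2pt]
(\lambda_i^2+\lambda_j\lambda_k)(\lambda_j^2+\lambda_i\lambda_k), & d=3,\\[2pt]
-\gamma^{-1}(\lambda_i^2+\gamma)(\lambda_j^2+\gamma)(\gamma+\lambda_i\lambda_k+\lambda_j\lambda_l)(\gamma+\lambda_i\lambda_l+\lambda_j\lambda_k), & d=4,\\[2pt]
\gamma^{-8}(\gamma^2+\gamma\lambda_i+\lambda_i^2)(\gamma^2+\gamma\lambda_j+\lambda_j^2)\prod_{k\ne i,j}(\gamma^2+\lambda_i\lambda_k)(\gamma^2+\lambda_j\lambda_k), & d=5.
\end{cases}
$$

Here $\gamma=-\delta/\det A$ for $d=4$, and $\gamma=\delta/\det A$ for $d=5$. The proof shows that these are a square root and a fifth root of $\det A$, respectively. They specify the roots left implicit in [T]. When the eigenvalues are distinct, put
$$
\mu_{ij}=\frac{Q_{ij}}{\prod_{k\ne i}(\lambda_i-\lambda_k)\prod_{k\ne j}(\lambda_j-\lambda_k)}.
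$$

**Theorem (Tuba [T]).** *The representation $\rho$ is unitarizable if and only if the $\lambda_i$ are distinct, $|\lambda_i|=1$ for all $i$, and $\mu_{1j}>0$ for $2\le j\le d$.*

Tuba also describes $\mu_{ij}$ by $F_iE_jF_i=\mu_{ij}F_i$, where $E_i$ and $F_i$ are the spectral projections of $A$ and $B$ for $\lambda_i$. We prove that the two descriptions agree, so both forms of the theorem are covered.

### Previous work

Tuba's proof constructs an anti-involution of $\operatorname{End}(V)$ on a special basis. It then uses a uniqueness theorem to show that this map inverts $B$, and builds a form on a left ideal. It takes four inputs from Tuba and Wenzl [TW, §§2.2–2.9]:

- the minimal and characteristic polynomials of $A$ coincide;
- the eigenvalues and $\delta$ determine $\rho$;
- the formulas for $Q_{ij}$;
- the nonvanishing of $Q_{ij}$.

These rest on an analysis of invariant subspaces, triangular normal forms, and separate matrix computations in each dimension. Chavli [C, §2.3] reproved the Tuba–Wenzl classification using freeness theorems for generic Hecke algebras.

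The other approach I know uses rigid local systems [K]. Rigidity supplies an invariant Hermitian form, whose signature must then be computed. See [BH] for hypergeometric groups, [H] for Okubo systems, [RV] for rank four, [G] for the additive analogue, and [Be] for unitary rigid systems in general.

### What is new

The contribution is the proof. It uses no classification, normal form, rigidity theorem or Hecke algebra, and it relies on no cited result. One argument handles all the dimensions and gives the single formula (7), from which the four expressions for $Q_{ij}$ follow by substitution.

Three ingredients have precedents. Comparing the eigenspaces of the elements of orders two and three is Westbury's point of view [W]. Small invariant subspaces built from eigenvectors appear in [TW, §2]. Using a rank-one operator to control a Hermitian form is in the spirit of Beukers and Heckman [BH].

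## 2. Proof

The case $d=1$ is trivial, so let $d\ge2$. Each side of the equivalence implies that **$A$ is diagonalizable and all $|\lambda_i|=1$**, so we assume this throughout.

### Step 1. A rank-one matrix with no zero entry

Put $S=ABA$ and $U=SA$. The braid relation gives
$$B=SAS^{-1},\qquad S^2=(BA)^3=\delta,\qquad U=\delta(BA)^{-1}.$$
Thus $S$ and $U$ are diagonalizable. Any two of $A,S,U$ generate $\rho(B_3)$, so no two of them have a common nonzero proper invariant subspace. The same holds for their action on row vectors.

**Lemma 1.** *Let $p$ be a quadratic polynomial. If $p(U)$ kills a column or row eigenvector of $A$, then $d=2$ and $p(U)=0$.*

*Proof.* Suppose $Av=\lambda v$ and $p(U)v=0$, with $v\neq0$. Since $Uv=\lambda Sv$,
$$\operatorname{span}(v,Uv)=\operatorname{span}(v,Sv).$$
The left side is $U$-invariant and is killed by $p(U)$. The right side is $S$-invariant. So this space is $V$, which proves the claim. If $f$ is a row eigenvector, then $fU^{-1}$ is a nonzero multiple of $fS$, and the same argument applies to $\operatorname{span}(f,fU^{-1})=\operatorname{span}(f,fS)$. ∎

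If $3\le d\le5$, the lemma shows that $U$ has three distinct eigenvalues, and one of them is simple because $d<6$. If $d=2$, then $U$ is not scalar, so again it has a simple eigenvalue. Hence $BA$ has a simple eigenvalue $\theta$, and $\theta^3=\delta$.

Replace $(A,B)$ by $(cA,cB)$, where $c^2=\theta^{-1}$. We have $|c|=1$, since $\delta^d=(\det A)^6$, so unitarizability is unaffected. The $\mu_{ij}$ are also unaffected, since numerator and denominator are both multiplied by $c^{2d-2}$. Choosing the sign of $c$ suitably, we obtain
$$
S^2=U^3=1,\qquad \operatorname{tr}S\ge0,\qquad 1\text{ is a simple eigenvalue of }U. \tag{1}
$$

Now define
$$N=1+U+U^2=1+SA+A^{-1}S.$$
This is three times the spectral projection of $U$ for the eigenvalue 1, so it has rank one and trace 3. The relations $UN=N=NU$ give
$$SN=AN,\qquad NS=NA^{-1}. \tag{2}$$

By Lemma 1, the hyperplane $\ker N$ contains no eigenvector of $A$. So every eigenspace of $A$ is a line, and **the $\lambda_i$ are distinct**.

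Choose a basis in which $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. By Lemma 1, no row or column of $N$ vanishes. Since $N$ has rank one, **no entry of $N$ vanishes**. Its entries are
$$
N_{ij}=(\bar\lambda_i+\lambda_j)S_{ij}\quad(i\ne j),\qquad n_i:=N_{ii}=1+(\bar\lambda_i+\lambda_i)S_{ii}. \tag{3}
$$
In particular, $\bar\lambda_i+\lambda_j\ne0$ for $i\ne j$. Rank one also gives $N_{ij}N_{ji}=n_in_j$, so
$$
S_{ij}S_{ji}=\frac{n_in_j}{|\bar\lambda_i+\lambda_j|^2}=\frac{\lambda_i\lambda_j\,n_in_j}{(1+\lambda_i\lambda_j)^2}\qquad(i\ne j). \tag{4}
$$
The numbers $n_i$ do not change when the basis vectors are rescaled.

### Step 2. Unitarity

**Lemma 2.** *The representation is unitarizable if and only if every $n_i$ is positive.*

*Proof.* Suppose $\rho$ is unitary. We may take the eigenbasis of $A$ to be orthonormal. Then $N/3$ is an orthogonal projection, so $n_i\ge0$, and we know that $n_i\ne0$.

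Conversely, suppose all $n_i>0$. Write $N_{ij}=x_iy_j$ and multiply the $i$th basis vector by $x_i/\sqrt{n_i}$. In the new basis $N_{ij}=\sqrt{n_in_j}$. Declare this basis orthonormal, so that $A^*=A^{-1}$ and $N^*=N$.

By (3), $S_{ji}=\overline{S_{ij}}$ for $i\ne j$, so $S-S^*$ is diagonal. By (2),
$$S^*N=(NS)^*=AN=SN.$$
As $N$ has no zero row, $S=S^*$. Since $S^2=1$, the matrix $S$ is unitary, and so is $B=SAS$. ∎

### Step 3. Computing the $n_i$

Let $m=\lfloor d/2\rfloor$. By (1), the eigenvalue $1$ of $S$ has multiplicity at least $d-m$. The two primitive cube roots of unity have total multiplicity $d-1$ in $U$. Name them $\omega,\bar\omega$ so that $\bar\omega$ has multiplicity at least $m$. Since $S$ and $U$ have no common eigenvector, both bounds are equalities. Thus:

- $S$ has eigenvalues $1,-1$ with multiplicities $d-m,\ m$;
- $U$ has eigenvalues $1,\bar\omega,\omega$ with multiplicities $1,\ m,\ d-1-m$.

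In particular, $\det A=\det S\det U$ equals $(-1)^m$ for odd $d$ and $(-1)^m\bar\omega$ for even $d$.

Let $z$ be an indeterminate and put $w=1+z^2$. Since $(1+\omega w)(1+\bar\omega w)=w^2-z^2$, these multiplicities give
$$
q(z):=\frac{(1+w)\det(z+wS)}{\det(1+wU)}=
\begin{cases}(-1)^m(1+z+z^2),& d\text{ odd},\\ (-1)^m(\omega z^2-\bar\omega),& d\text{ even}.\end{cases} \tag{5}
$$

**Lemma 3.** *The numbers $n_i$ are real, and*
$$
n_i=\frac{q(\lambda_i)}{\lambda_i}\prod_{k\ne i}\frac{1+\lambda_i\lambda_k}{\lambda_i-\lambda_k}. \tag{6}
$$

*Proof.* We have the identity
$$
(z+wS)(1+zA)=\Big(z-A+\frac{w}{1+w}AN\Big)(1+wU).
$$
Indeed, using $NU=N$ and $AN=A+AU+S$, both sides expand to $z+z^2A+wS+zwU$.

Take determinants. Since $z-A$ is diagonal and $AN$ has rank one, we obtain the polynomial identity
$$
q(z)\prod_k(1+z\lambda_k)=(1+w)\prod_k(z-\lambda_k)+w\sum_j\lambda_jn_j\prod_{k\ne j}(z-\lambda_k).
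$$
If $1+\lambda_i^2\neq0$, setting $z=\lambda_i$ and cancelling $1+\lambda_i^2$ gives (6).

If $1+\lambda_i^2=0$, both sides of (6) equal 1. Indeed, $n_i=1$ by (3), $q(\lambda_i)=\lambda_i^d$ by (5) with $w=0$, and each factor of the product equals $\lambda_i^{-1}$.

Finally, conjugation changes the sign of each of the $d-1$ factors in the product in (6). By (5), it multiplies $q(\lambda_i)/\lambda_i$ by $(-1)^{d-1}$. So $n_i$ is real. ∎

### Step 4. Conclusion

We claim that
$$
Q_{ij}=q(\lambda_i)\,q(\lambda_j)\prod_{k\ne i,j}(1+\lambda_i\lambda_k)(1+\lambda_j\lambda_k). \tag{7}
$$
To check this, substitute $\delta=1$ and the value of $\det A$ from Step 3.

- **$d=2$.** Here $\lambda_i\lambda_j=-\bar\omega$, so $q(\lambda_i)=-\lambda_i(\omega\lambda_i+\lambda_j)$. Hence $q(\lambda_i)q(\lambda_j)=-(\lambda_i+\bar\omega\lambda_j)(\lambda_i+\omega\lambda_j)=Q_{ij}$.

- **$d=3$.** Here $\lambda_j\lambda_k=-\lambda_i^{-1}$, so $q(\lambda_i)(1+\lambda_j\lambda_k)=-(\lambda_i^2+\lambda_j\lambda_k)$. Multiply this by the same identity with $i$ and $j$ exchanged.

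- **$d=4$.** Here $\det A=\bar\omega$ and $\gamma=-\omega=1+\det A$. So $q(z)=\omega(z^2+\gamma)$ and $\omega^2=-\gamma^{-1}$. Also $(1+\lambda_i\lambda_k)(1+\lambda_j\lambda_l)=\gamma+\lambda_i\lambda_k+\lambda_j\lambda_l$, and likewise with $k$ and $l$ exchanged.

- **$d=5$.** Here $\det A=\gamma=1$, and (7) is the definition of $Q_{ij}$.

Inserting (6) into (4) and using (7), we get
$$
\mu_{ij}=S_{ij}S_{ji}=\frac{n_in_j}{|\bar\lambda_i+\lambda_j|^2}\qquad(i\neq j).
$$
Since $F_i=SE_iS$, this also gives Tuba's other description:
$$F_iE_jF_i=S(E_iSE_jSE_i)S=\mu_{ij}F_i.$$

The $n_i$ are real and nonzero. So $\mu_{1j}>0$ for all $j\ge2$ if and only if the $n_i$ all have the same sign. Their sum is $\operatorname{tr}N=3$, so this holds if and only if they are all positive. By Lemma 2, that is equivalent to unitarizability. The theorem is proved. ∎

## 3. Two by-products

**Explicit unitary matrices.** In the unitarizable case, with the normalization (1), the proof gives an orthonormal basis in which
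$$
A=\operatorname{diag}(\lambda_i),\qquad B=SAS,\qquad S_{ij}=\frac{\sqrt{n_in_j}}{\bar\lambda_i+\lambda_j}\quad(i\ne j).
$$
The $n_i$ are given by (6), and the diagonal of $S$ is determined by $SN=AN$.

**Higher dimensions.** Steps 1–3 use $d\le5$ only to find a simple eigenvalue of $BA$. So let $\rho$ be irreducible of any dimension $d\ge2$, and suppose $BA$ has a simple eigenvalue. Then $\rho$ is unitarizable if and only if the $\lambda_i$ are distinct of modulus one and, after the normalization (1), all the numbers (6) are positive. The multiplicities found in Step 3 are those of Simpson's even and odd rigid families [S]. Related product formulas appear in [G, H], and I claim no priority for the higher-dimensional criterion itself.
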